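\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cF{\mathcal F}\def\cH{\mathcal H}
\def\cL{\mathcal L}\def\cA{\mathcal A}\def\cB{\mathcal B}
\def\ep{\varepsilon}\def\vh{\varphi}\def\la{\lambda}
\DeclareMathOperator{\lev}{lev}

\title[Desingularization of roots by a homeomorphism]{Desingularization of quasianalytic families of polynomials by a homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a family of monic complex polynomials on a manifold $M$, with coefficients in a quasianalytic class $\cC$. Its roots are known to become regular on a covering of $M$ made of local blow-ups and local power substitutions. We replace this covering by one homeomorphism $\vh$ of $M$.

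Let $\cD\supseteq\cC$ be $C^\infty$ or any non-quasianalytic Denjoy--Carleman class of Beurling type that is closed under derivation. Near a given compact set, $\vh$ can be chosen of class $\cD$ and such that every continuous root of $P\circ\vh$ is of class $\cD$, and all roots have $\cD$-parameterizations on the closed simplices of a smooth triangulation. For hyperbolic $P$ the ordered roots of $P\circ\vh$ are of class $\cD$. For real analytic $P$, every non-quasianalytic class can be reached, in particular every Gevrey class of order greater than one.

The range of classes is optimal: the statement fails if $\cD$ is quasianalytic, and it fails if $\cC$ is not. We give applications to matrices and to subanalytic sets and functions.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with monic polynomials
\[
P(x)(z)=z^n+\sum_{j=1}^n(-1)^ja_j(x)z^{n-j}
\]
whose complex coefficients depend on a point $x$ of a $q$-dimensional manifold $M$. Even for analytic coefficients the roots are in general not smooth in $x$. One therefore looks for a change of parameters that makes them smooth.

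If $q=1$ and $P$ is analytic and hyperbolic (all roots are real), no change is needed, by Rellich's theorem \cite{Rel}. For analytic hyperbolic families with $q>1$, Kurdyka and Paunescu \cite{KP} obtained locally analytic roots after blowing up. Rainer \cite[6.7]{Ra} treated complex polynomials with coefficients in a quasianalytic class $\cC$. He proved that a neighborhood of any compact set has a finite covering $\{\pi_k\}$, by composites of local blow-ups and local power substitutions, such that each $P\circ\pi_k$ has roots of class $\cC$. From this he deduced that the roots of $P$ can be chosen in $SBV_{\rm loc}$.

Both results have since been refined. By the quasianalytic Abhyankar--Jung theorem of Parusi\'nski and Rond \cite{PRo}, the power substitution can be postponed to the last step; see also Nowak \cite{No11}. The Sobolev and $SBV$ regularity of the roots was extended to finitely differentiable coefficients by Parusi\'nski and Rainer \cite{PR18,PR20}. The desingularizations, however, still use overlapping charts and maps with fibers of positive dimension.

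Injective changes of parameters have been studied in tame geometry. Ohmoto and Shiota \cite{OS} constructed triangulations of semialgebraic sets that are $C^1$ on closed simplices, and they asked about $C^p$, $C^\infty$, and $C^\omega$. Paw\l ucki \cite{Pa} settled the case of finite $p$ in every o-minimal structure. His theorem gives, for each finite $p$, a triangulation on whose closed simplices the roots of $P$ are $C^p$. The $C^\infty$ case for subanalytic sets of low dimension was recently obtained by Fernando, Ghiloni, and Paw\l ucki \cite{FGP}.

In this paper we determine, in all dimensions, the regularity that an injective change of parameters can achieve. Let $\cD\supseteq\cC$ be $C^\infty$ or a non-quasianalytic Denjoy--Carleman class of Beurling type (see \ref{classD}). We prove (theorem \ref{main}) that there is a homeomorphism $\vh:M\to M$, arbitrarily close to the identity, such that over a neighborhood of a given compact set:
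\begin{enumerate}
\item[(a)] $\vh$ is of class $\cD$;
\item[(b)] the roots of $P\circ\vh$ have a $\cD$-parameterization on each closed simplex of a smooth triangulation of $M$;
\item[(c)] every continuous root of $P\circ\vh$ on an open set is of class $\cD$.
\end{enumerate}
So for a hyperbolic family on a compact manifold the increasingly ordered roots of $P\circ\vh$ belong to $\cD(M)$. For complex families the simplices in (b) cannot be avoided, because of monodromy. If $P$ is real analytic, any non-quasianalytic class is attained, however close it is to being quasianalytic (corollary \ref{analytic}).

The hypotheses on both classes are necessary:
\begin{enumerate}
\item[(i)] In a quasianalytic class not even finite-to-one coverings suffice (proposition \ref{opt1}).
\item[(ii)] For non-quasianalytic coefficients not even $C^{1,\alpha}$ coverings suffice (proposition \ref{opt2}).
\end{enumerate}
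The class $\cC$ itself can be retained if monomial substitutions are allowed. They then take place in the simplices of one global triangulation, and the resulting charts do not overlap (theorem \ref{classC}). We do not claim that $\vh$ is a diffeomorphism over the complement of the discriminant; this remains open.

The proof has two parts. In section \ref{sectri} we construct a triangulation on whose simplices the roots are monomials times units in suitable monomial charts. The construction follows the classical proof of the triangulation theorem \cite{vdD}. Making functions comparable to standard ones on simplices is an idea of Valette \cite{Va}, and triangulations that preserve a given complex appear in \cite{Ba}. In section \ref{secflat} we absorb the monomial charts into a homeomorphism. Flat substitutions are familiar from mild parameterizations, see \cite{VH}. But explicit substitutions such as $e^{-1/x}$ lose a fixed amount of regularity, so we use a construction that needs only cutoff functions. Its injectivity comes from a convex potential of the kind used for toric varieties by Guillemin \cite{Gu}. Section \ref{secappl} contains applications to matrices and to subanalytic sets and functions.

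\subsection*{Notation}
We put $\N=\{0,1,\dots\}$, $x_{<i}=(x_1,\dots,x_{i-1})$, and $x_{\le i}=(x_1,\dots,x_i)$. Manifolds are Hausdorff, second countable, and without boundary. Simplicial complexes are locally finite, and $|T|$ is the polyhedron of a complex $T$. A function has \emph{constant sign} if it is everywhere positive, everywhere negative, or identically zero.

\section{Function classes}

\subsection{Quasianalytic classes}\label{classCdef}
As in \cite{BM,Ra}, $\cC$ denotes a sheaf of algebras of real $C^\infty$-functions on the spaces $\R^q$ with the following properties. It contains the polynomials. It is closed under composition, derivation, division by a coordinate, and local inversion. A germ with zero Taylor series vanishes. A function on a closed box or orthant is of class $\cC$ if it extends to a $\cC$-function on a neighborhood.

\subsection{Definability}\label{defin}
\emph{Definable} refers to the expansion of the real field by the restrictions of $\cC$-functions to cubes $[-1,1]^k$. We use three known results.
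\begin{enumerate}
\item This structure is o-minimal and polynomially bounded \cite{RSW}. Hence cell decomposition, triangulation, Tietze extension, the existence of good directions \cite{vdD}, and the \L ojasiewicz inequality are available.
\item Every definable function is piecewise given by finitely many \emph{terms} \cite{No15}, see also \cite{RoSe}. Terms are built from coordinates and constants by sums, products, reciprocals, roots, and restricted $\cC$-functions, each extended by $0$ where it is undefined.
\item Let $h:\R^{q-1}\times\R\to(0,\infty)$ be definable. Then $\R^q$ is a finite union of definable sets, on each of which $y\ne\eta(x)$ and
\begin{equation}\label{prep}
\tfrac12\,a(x)|y-\eta(x)|^r\le h(x,y)\le 2\,a(x)|y-\eta(x)|^r,
\end{equation}
with $r\in\R$ and definable functions $a,\eta$ \cite{vdDS}. We call these sets the \emph{pieces} and the functions $\eta$ the \emph{centers} of $h$.
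\end{enumerate}
A function on a $\cC$-manifold, or a subset of it, is \emph{$\cC$-subanalytic} if it is definable on each compact box in a $\cC$-chart. All $\cC$-functions are $\cC$-subanalytic.

\subsection{Non-quasianalytic classes}\label{classD}
Let $N=(N_k)$ be non-decreasing and logarithmically convex, with $N_0=1$. The Beurling class $C^{(N)}$ consists of the smooth functions $f$ such that
\[
\sup_{x\in L,\ \alpha}\frac{|\partial^\alpha f(x)|}{\rho^{|\alpha|}\,|\alpha|!\,N_{|\alpha|}}<\infty
\]
for all compact sets $L$ and all $\rho>0$. It is contained in the Roumieu class $C^N$, for which one $\rho$ is required on each $L$.

\textbf{Except in section \ref{secopt}, $\cD$ is a class containing $\cC$ which is either $C^\infty$ or $C^{(N)}$, where}
\[
\sup_{k\ge1}\Big(\frac{N_{k+1}}{N_k}\Big)^{1/k}<\infty\qquad\text{and}\qquad\sum_k\frac{N_k}{(k+1)N_{k+1}}<\infty .
\]
If $\cC$ is a Roumieu class $C^{N'}$, the inclusion holds when $(N'_k/N_k)^{1/k}\to0$.

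We also use $\cD(U)$ for relatively open subsets $U$ of a polytope, with smoothness up to the boundary. Each $\cD(U)$ is a Fr\'echet algebra containing the analytic functions. The class $\cD$ is closed under derivation and division by a coordinate. It is closed under composition, composition preserves bounded sets, and the implicit function theorem holds; see \cite{RSch}. It contains cutoff functions, see \cite[Section 1.3]{Ho}.

Fix $\chi\in\cD(\R)$ with $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on $(0,1)$, and $\chi=1$ on $[1,\infty)$. For $m\ge1$ put $\chi_m(r)=\chi\big((r-2^{-m})/(1-2^{-m})\big)$. A \emph{step} is a function
\[
\psi=\sum_{m\ge1}\ep_m\chi_m,\qquad \sum_m\ep_m=1,\qquad 0<\ep_m\le\ep_m^0\quad(m\ge2).
\]
The bounds $\ep^0_m$ are fixed so small that $\ep_1\ge1/2$ and that the set of all steps is bounded in $\cD(\R)$. A step vanishes on $(-\infty,0]$, increases strictly on $[0,1]$, and equals $1$ on $[1,\infty)$. A property holds for \emph{sufficiently flat} steps if it holds whenever $\ep_m\le\ep_m^*$ for $m\ge2$, with suitable $\ep^*_m>0$.

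\begin{lemma}[Damping]\label{damp}
Let $U$ be open in a manifold or a polytope $Q$. Let $g_1,\dots,g_r\in\cD(U)$ be positive and such that $\{\min_i g_i\ge\delta\}$ is compact for each $\delta>0$. Let $\cB\subseteq\cD(U)$ be bounded. If the step $\psi$ is sufficiently flat, then for all $H\in\cB$ the function $\psi(g_1)\cdots\psi(g_r)H$, extended by $0$, belongs to $\cD(Q)$. The same holds with $\psi$ replaced by its primitive $\int_0^{\,\cdot}\psi$.
\end{lemma}

\begin{proof}
Expand the product and collect the terms whose largest index is $m$. Their sum is supported in the compact set $\{\min_ig_i\ge2^{-m}\}$. It is $\ep_m$ times an element of a bounded subset of $\cD(Q)$ that does not depend on $\psi$ or $H$. Choose $\ep_m^*$ such that the first $m$ seminorms of this sum are at most $2^{-m}$. Then the series converges in $\cD(Q)$. The argument for primitives is the same.
\end{proof}

\section{Prepared functions on a simplex}

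\subsection{Monomial charts}\label{charts}
Let $S$ be an open $d$-simplex with barycentric coordinates $s_0,\dots,s_d$. We identify it with $(0,\infty)^d$ by $t_i=s_i/s_{i-1}$, and with $\R^d$ by $-\log t$. Linearly independent vectors $\nu_1,\dots,\nu_d\in\Z^d$ define a \emph{monomial chart}
\[
\mu:(0,\infty)^d\to S,\qquad t_i=\prod_kw_k^{\nu_{k,i}} .
\]
Its \emph{cone} $\sum_k\R_{\ge0}\nu_k$ is the image of $(0,1]^d$. A \emph{cover} is a finite set of charts whose cones cover $\R^d$. These notions do not depend on the order of the vertices.

A function $f:S\to\R$ is \emph{regular} if, for all charts $\mu$ of some cover,
\[
f(\mu(w))=w^b\,u(w),\qquad b\in\Z^d,\quad u\text{ of class $\cC$ on }[0,\infty)^d .
\]
It is \emph{prepared} if $f=0$ or if the $u$ can be chosen without zeros on $[0,\infty)^d$. A bounded prepared function has $b\in\N^d$, so $f\circ\mu$ is of class $\cC$ on $[0,\infty)^d$.

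We \emph{refine} a cover by subdividing its cones into rational simplicial cones with sufficiently divisible generators. In a chart this is a substitution of monomials with exponents in $\N$, and it preserves both forms above. Finitely many covers have a common refinement whose cones form a fan. We can also arrange that finitely many given rational linear forms do not change sign on any cone, so that finitely many given exponents become totally ordered. In particular, sums and products of regular functions are regular.

A positive function on $S$ is \emph{slowly varying} if its logarithm has uniformly bounded oscillation on the unit balls of $\R^d$.

\begin{lemma}\label{rules}
\begin{enumerate}
\item Products, reciprocals, and roots of prepared functions are prepared, where defined. So are sums of nonnegative prepared functions, and affine functions of constant sign.
\item If $f$ is prepared on $S$ and the barycentric coordinates of $\kappa:S'\to S$ are prepared, then $f\circ\kappa$ is prepared. This applies to affine $\kappa$.
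\item If $f\neq0$ is prepared, then $|f|$ is slowly varying.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For roots, replace $w_k$ by a power of $w_k$. For sums, refine until the exponents are ordered and factor out the smallest. It follows that the $s_i$ are prepared. An affine function of constant sign is, up to sign, a nonnegative combination of the $s_i$.

(2) In a suitable chart $\mu'$ of $S'$, each $t_i\circ\kappa$ is a monomial times a positive unit. The exponents define a linear map of cones. After refining, it sends the cone of $\mu'$ into the cone of a chart $\mu$ of the cover for $f$. The components of $\mu^{-1}\circ\kappa\circ\mu'$ are then positive units times monomials with nonnegative rational exponents. A further refinement makes these exponents integers.

(3) On each cone the derivatives $w_k\partial_k\log|f\circ\mu|$ are bounded. So $\log|f|$ is Lipschitz on $\R^d$.
\end{proof}

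\begin{lemma}\label{crit}
A regular function $f$ without zeros such that $|f|$ is slowly varying is prepared.
\end{lemma}

\begin{proof}
Write $f\circ\mu=w^bu$. By quasianalyticity the Taylor series of $u$ at $0$ is not zero. Its support has finitely many minimal elements. Refine until they are totally ordered; the series is then a monomial times an invertible series. If the Taylor series of $u$ is divisible by $w_k$, then $u$ vanishes on the facet $\{w_k=0\}$, again by quasianalyticity, and we can divide by $w_k$ in $\cC$. So we may assume $u(0)\ne0$.

For each $c\in(0,\infty)^d$ there is a constant $C$ with $|u(c_1w_1,\dots,c_dw_d)|\le C|u(w)|$ on the open orthant, and hence on the closed one. If $u(w)=0$, then $u$ vanishes at all these points. Letting $c\to0$ gives $u(0)=0$, a contradiction.
\end{proof}

\section{Monomial triangulations}\label{sectri}

\subsection{Two observations}\label{obs}
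\begin{enumerate}
\item A bounded continuous function on an open simplex has a connected cluster set at each boundary point. If these sets are finite, the function extends continuously to the closed simplex.
\item Suppose a connected space is covered by $r$ sets, on each of which a continuous real function has oscillation at most $C$. Then the total oscillation is at most $rC$, since the range is an interval.
\end{enumerate}

\subsection{Walls}
Let $B\subseteq\R^{q-1}$ be compact and definable, and let $Z=B\times[-R,R]$. Let $E\subseteq\R^q$ be a closed definable set that meets each vertical line in a finite set. Let $h:\R^q\to(0,\infty)$ be definable and continuous off $E$.

A \emph{system of walls} is a finite set $\Theta$ of continuous definable functions $B\to[-R,R]$ which contains the constants $\pm R$ and whose graphs cover $E\cap Z$. Put $d_\Theta(x,y)=\min_{\theta\in\Theta}|y-\theta(x)|$. At the points of $Z$ where $d_\Theta>0$, let $I_\Theta(x,y)$ be the closed vertical segment with center $(x,y)$ and length $d_\Theta(x,y)$, and put
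\[
\rho_\Theta(x,y)=\max_{I_\Theta(x,y)}h\Big/\min_{I_\Theta(x,y)}h .
\]
This function is continuous and definable. It does not increase when walls are added.

\begin{lemma}\label{walls}
There is a system of walls $\Theta$ for which $\rho_\Theta$ is bounded.
\end{lemma}

\begin{proof}
Every compact definable $\Gamma\subseteq Z$ with finite vertical fibers is covered by finitely many graphs of continuous definable functions $B\to[-R,R]$. Indeed, after triangulating $B$, the set $\Gamma$ is a finite union of continuous graphs over open simplices. These extend to the closed simplices by \ref{obs}(1), and then to $B$ by Tietze extension. In particular, systems of walls exist.

We show by induction on $\dim B_1$ that for each closed definable $B_1\subseteq B$ some $\rho_\Theta$ is bounded over $B_1$. For empty $B_1$ there is nothing to prove. Otherwise choose a closed definable $B_2\subseteq B_1$ of smaller dimension such that the centers of $h$ are continuous on $B_1\setminus B_2$. By induction there are $\Theta_0$ and $C$ with $\rho_{\Theta_0}<C$ over $B_2$.

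Let $\Gamma$ be the closure of the set of points $(x,\eta(x))\in Z$, with $x\in B_1$ and $\eta$ a center, at which $d_{\Theta_0}>0$ and $\rho_{\Theta_0}\ge C$. Over $B_1\setminus B_2$ it lies in the graphs of the centers. Over $B_2$ it lies in the graphs of $\Theta_0$, because $\rho_{\Theta_0}$ is continuous. So $\Gamma$ has finite fibers, and there is a system $\Theta\supseteq\Theta_0$ covering $\Gamma$.

Let $x\in B_1$, $d=d_\Theta(x,y)>0$, and $I=I_\Theta(x,y)$. Consider the points $(x,y')\in I$ that lie in one piece of $h$, with center $\eta=\eta(x)$. If $|\eta|\ge R$, or if $(x,\eta)$ lies on a wall of $\Theta$, then $|y'-\eta|\ge d/2$. Otherwise $\rho_{\Theta_0}(x,\eta)<C$. In that case $h$ varies by a factor at most $C$ on $I_{\Theta_0}(x,\eta)$, and outside this segment
\[
d/2\le d_{\Theta_0}(x,y')\le|y'-\eta|+d_{\Theta_0}(x,\eta)\le3|y'-\eta| .
\]
On the part of $I$ where $|y'-\eta|\ge d/6$, the function $|y'-\eta|$ varies by a factor at most $7$. So \eqref{prep} bounds the oscillation of $\log h$ on the intersection of this part with the piece. Now apply \ref{obs}(2) to $I$.
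\end{proof}

\begin{proposition}\label{local}
Let $Q\subseteq\R^q$ be a compact convex polytope, $\cL$ a finite set of affine functions, and $\cF$ a finite set of definable functions on $Q$. There exist a linear triangulation $T$ of $Q$ and a definable homeomorphism $\Phi:Q\to Q$ such that:
\begin{enumerate}
\item $\ell\circ\Phi$ and $\ell$ have the same sign at each point, for all $\ell\in\cL$;
\item $f\circ\Phi$ is prepared on each open simplex of $T$, for all $f\in\cF$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. We may assume that the members of $\cL$ are nonconstant and include functions defining $Q$. Extend the members of $\cF$ by $0$.

\emph{Step 1: terms and walls.} Let $\cH$ be the finite set of functions given by all subterms of the terms that describe $\cF$. Choose a cell decomposition of $\R^q$ such that, on each cell, every $h\in\cH$ is continuous, $h$ and $|h|-1$ have constant sign, and every $f\in\cF$ equals a member of $\cH$. Let $E$ be the union of the non-open cells and of the hyperplanes $\{\ell=0\}$, $\ell\in\cL$. Choose linear coordinates $(x,y)\in\R^{q-1}\times\R$ in which $E$ has finite vertical fibers.

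Let $B$ be the projection of $Q$. Each hyperplane $\{\ell=0\}$ is the graph of an affine function of $x$. Choose $R$ such that these functions have modulus less than $R$ on $B$; then $Q\subseteq Z=B\times[-R,R]$. Let $\cA$ consist of these functions and of the constants $\pm R$.

For $h\in\cH$ put $h^+=|h|$ where $h\ne0$, and $h^+=1$ elsewhere. Lemma \ref{walls} gives a system of walls that works for all $h^+$. Rearranging its values pointwise, we write it as $-R=\theta_0\le\dots\le\theta_m=R$.

\emph{Step 2: the base.} Apply the induction hypothesis to $B$, to the differences of members of $\cA$, and to the following functions of $x$:
\begin{gather*}
x_k,\qquad \theta_i-\theta_j,\qquad \theta_i-\alpha\quad(\alpha\in\cA),\qquad f(x,\theta_i(x))\quad(f\in\cF),\\
a,\qquad \eta-\theta_i,\qquad h^+(x,\eta(x)).
\end{gather*}
Here $a$ and $\eta$ run through the data in \eqref{prep} for all $h^+$. We obtain $T'$ and $\Phi'$, and we replace $T'$ by its barycentric subdivision. This keeps the functions prepared, by \ref{rules}(2). Moreover, if $\theta_i\circ\Phi'<\theta_j\circ\Phi'$ on an open simplex of $T'$, the strict inequality now also holds at one of its vertices.

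\emph{Step 3: the homeomorphism.} For a vertex $v$ of $T'$, the numbers $\alpha(\Phi'(v))$, $\alpha\in\cA$, are ordered in the same way as the numbers $\alpha(v)$. Choose an increasing bijection $\iota_v$ of $[-R,R]$ that maps the former to the latter. Let $\bar\theta_i$ be affine on the simplices of $T'$, with $\bar\theta_i(v)=\iota_v(\theta_i(\Phi'(v)))$. Then $\bar\theta_i-\bar\theta_j$ and $(\theta_i-\theta_j)\circ\Phi'$ have the same sign everywhere. Hence
\[
\Phi\big(x,(1-\xi)\bar\theta_i(x)+\xi\bar\theta_{i+1}(x)\big)=\big(\Phi'(x),(1-\xi)\theta_i(\Phi'(x))+\xi\theta_{i+1}(\Phi'(x))\big),
\]
for $0\le\xi\le1$, defines a definable homeomorphism of $Z$.

On an open simplex of $T'$, each $\alpha\circ\Phi'$ equals some $\theta_i\circ\Phi'$, and then $\bar\theta_i=\alpha$ on that simplex. This gives (1), and in particular $\Phi(Q)=Q$. Triangulate $Z$ linearly so that each open simplex $S$ lies over an open simplex of $T'$, and lies either in a graph of some $\bar\theta_i$ or strictly between two consecutive graphs. Then $Q$ is the polyhedron of a subcomplex $T$.

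\emph{Step 4: proof of (2).} Write $\Phi=(X,Y)$ on $S$. By \ref{rules}(2), all functions listed in step 2 are prepared on $S$ when evaluated at $X$. If $S$ lies in a graph, we are done.

Suppose that $S$ lies between $\bar\theta_i$ and $\bar\theta_{i+1}$. Then $\xi$ and $1-\xi$ are quotients of positive affine functions on $S$. For $j\le i$ the function
\[
Y-\theta_j(X)=(\theta_i-\theta_j)(X)+\xi\,(\theta_{i+1}-\theta_i)(X)
\]
is therefore prepared, and the case $j>i$ is symmetric. In particular $Y+R$ is prepared, so all affine functions of $(X,Y)$ are regular. The connected set $\Phi(S)$ avoids $E$ and thus lies in one open cell.

We claim that $h^+\circ\Phi$ is slowly varying for $h\in\cH$. Consider the part of $S$ that is mapped into one piece of $h^+$, and put $\delta=\min_j|\eta(X)-\theta_j(X)|$. Where $|Y-\eta(X)|<\delta/2$, lemma \ref{walls} shows that $h^+(X,Y)$ is comparable to $h^+(X,\eta(X))$. Where $|Y-\eta(X)|\ge\delta/2$ and the minimum is attained at $j$, we have
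\[
|Y-\eta(X)|\le e_j\le5|Y-\eta(X)|,\qquad e_j:=|Y-\theta_j(X)|+|\theta_j(X)-\eta(X)| .
\]
There $h^+(X,Y)$ is comparable to $a(X)e_j^r$, and $e_j$ is prepared. So $S$ is covered by finitely many sets, on each of which $h^+\circ\Phi$ is comparable to a slowly varying function on $S$. The claim follows from \ref{obs}(2), applied to unit balls.

Finally we show by induction on terms that each $h\circ\Phi$ is prepared. It either vanishes identically or has no zeros. Reciprocals and roots are covered by \ref{rules}(1). Constants, coordinates, sums, and products are regular. So is a restricted $\cC$-function of prepared functions that are bounded by $1$. In these cases lemma \ref{crit} applies, by the claim.
\end{proof}

\begin{theorem}[Monomial triangulation]\label{tri}
Let $M$ be a $\cC$-manifold and $\cF$ a finite set of $\cC$-subanalytic functions on $M$. There exist an arbitrarily fine $C^\infty$-triangulation $g:|T|\to M$ and a homeomorphism $\tau:|T|\to M$, arbitrarily close to $g$, such that:
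\begin{enumerate}
\item $f\circ\tau$ is prepared on each open simplex, for all $f\in\cF$;
\item $g$ and $\tau$ map each closed star into a $\cC$-chart, and the coordinates of $\tau$ in this chart are prepared on each open simplex of the star.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a fine $C^\infty$-triangulation $g:|T_0|\to M$ that maps the closed star of each vertex $v$ into a $\cC$-chart $x_v$ \cite[10.6]{Mu}. Let $b_v$ be the barycentric coordinate of $v$.

We first approximate $g$ by a map $g_1$ that is definable on each closed simplex. Let $\zeta$ be a semialgebraic $C^1$-function which is $0$ near $0$ and $1$ on $[1/(q+1),1]$. For each vertex $v$ in turn, replace the current map $g'$, in the chart $x_v$, by $\zeta(b_v)p_v+(1-\zeta(b_v))g'$. Here $p_v$ is given on each simplex of the star by the Bernstein polynomial of $g'$ of a fixed large degree. These polynomials agree on common faces and approximate $g'$ in $C^1$. This step makes the map definable on $\{b_v\ge1/(q+1)\}$ and keeps it definable wherever it was. These sets cover $|T_0|$. If the approximations are close enough, the resulting map $g_1$ is again a triangulation \cite[8.8]{Mu}.

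A \emph{modification} of a complex $T_1$ is a subdivision $T_2$ together with a homeomorphism $\Psi$ of $|T_1|$ which preserves each open simplex of $T_1$, is definable on closed simplices, and has $T_1$-barycentric coordinates that are prepared on the open simplices of $T_2$. By \ref{rules}(2), modifications can be composed, and they take prepared functions to prepared functions.

A modification of a subcomplex extends to the whole complex, trivially on the closed simplices that do not meet the subcomplex. For the other simplices we use induction on the dimension, and cone from the barycenter $o$:
\[
\Psi((1-r)o+rp)=(1-r)o+r\Psi(p),\qquad p\text{ in the boundary}.
\]
On the open cone over a boundary simplex, $r$, $1-r$, and the barycentric coordinates of $p$ are prepared. By lemma \ref{rules}, so are those of $\Psi$.

Enumerate the closed $q$-simplices $\Delta_1,\Delta_2,\dots$ of $T_0$. Given a modification $(T_{i-1},\Phi_{i-1})$ of $T_0$, apply proposition \ref{local} to $\Delta_i$. For $\cL$ take affine functions whose signs describe all simplices of $T_{i-1}$ in $\Delta_i$. As definable functions take the members of $\cL$, the barycentric coordinates of $T_{i-1}$, and the pullbacks under $g_1\circ\Phi_{i-1}$ of $\cF$ and of the charts $x_v$, for the vertices $v$ of $\Delta_i$. The result is a modification of $T_{i-1}$ on $\Delta_i$. Extend it and compose it with $\Phi_{i-1}$.

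Step $i$ affects only the simplices of $T_0$ that meet $\Delta_i$. So the process stabilizes locally to a modification $(T,\Phi)$, and we put $\tau=g_1\circ\Phi$.
\end{proof}

\section{Flattening}\label{secflat}

In the closed standard $q$-simplex consider the subset $s_0\ge s_1\ge\dots\ge s_q$. In the coordinates $y_i=s_i/s_0$ it is the simplex
\[
\Sigma=\Sigma_q=\{1\ge y_1\ge\dots\ge y_q\ge0\}.
\]
We put $y_0=1$, so that $y_i=t_1\cdots t_i$. Thus $\Sigma$ is the quotient of the cube $[0,1]^q$ in which, on each face $\{t_j=0\}$, the coordinates after $t_j$ are forgotten.

\begin{proposition}[Flattening of a simplex]\label{core}
Let $\cF$ be a finite set of continuous functions on the closed standard $q$-simplex that are prepared on each open face. There is a homeomorphism $\Omega$ of $\Sigma$, preserving each face, such that $F\circ\Omega\in\cD(\Sigma)$ for all $F\in\cF$.
\end{proposition}

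\begin{proof}
\emph{Step 1: a polytope.} For $1\le j\le q$, let $\cF_j$ consist of $y_j$ and of the functions
\[
F_j=F(y_1,\dots,y_j,0,\dots,0)-F(y_1,\dots,y_{j-1},0,\dots,0),\qquad F\in\cF .
\]
They are continuous on $\Sigma$, depend only on $t_{\le j}$, and vanish where $y_j=0$. We have $F=F(0)+\sum_jF_j$. The \emph{level} of a nonzero $\nu_k\in\N^q$, written $\lev k$, is the index of its first nonzero entry.

Both terms of $F_j$ are bounded prepared functions on faces. Take covers for them, and pull back to $\R^q$ the hyperplanes spanned by the facets of their cones. This gives a finite rational arrangement. Suppose that some sufficiently divisible vectors $\nu_k\in\N^q\setminus\{0\}$ lie in one closed chamber, and substitute $t_i=a_i\prod_kw_k^{\nu_{k,i}}$. In suitable charts of the covers, the coordinates then become monomials in $w$ with exponents in $\N$, times rational powers of the $a_i$. Hence every $G\in\cF_j$ becomes a $\cC$-function of $(a,w)$. It vanishes where $w_k=0$ and $\lev k\le j$, so
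\begin{equation}\label{cox}
G=H(a,w)\prod_{\lev k\le j}w_k,
\end{equation}
with $H$ of class $\cC$ on the box $e^{-1}\le a_i\le1$, $0\le w_k\le1$.

For each hyperplane of the arrangement choose a normal vector $\alpha-\beta$, where $\alpha,\beta\in\N^q$ have disjoint supports. Consider the Minkowski sum of $\R^q_{\ge0}$ and of all segments $\ep[\alpha,\beta]$. From now on, $k$ indexes its facets. They have equations $\langle\nu_k,u\rangle=c_k$ with sufficiently divisible $\nu_k\in\N^q$, and they include the coordinate hyperplanes. The normals of facets with a common point lie in one closed chamber. Take $\ep$ so small that all $c_k\le1/2$, and put
\[
\ell_k(u)=(\langle\nu_k,u\rangle-c_k)/c,\qquad \Pi=\{u\in[0,1]^q:\ell_k(u)\ge0\text{ for all }k\}.
\]
For small $c\in(0,1/4]$ we have:
\begin{enumerate}
\item[(A)] for $u\in\Pi$, the $\nu_k$ with $\ell_k(u)\le2$ lie in one closed chamber;
\item[(B)] if $u\in\R^q_{\ge0}$, $u_i\ge1$, and $\nu_{k,i}\ne0$, then $\ell_k(u)\ge2$.
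\end{enumerate}
Here (A) follows from the compactness of $\Pi$.

If $\lev k=i$, then $\ell_k$ depends only on $u_i,\dots,u_q$ and increases strictly with $u_i$. Let $\Pi_i\subseteq[0,1]^{q-i+1}$ be the polytope defined by the $\ell_k$ of level at least $i$, and let $\Pi_{q+1}$ be a point. Each $\Pi_i$ contains $\mathbf 1=(1,\dots,1)$. For $\theta\in\Pi_{i+1}$, the function
\[
v=\prod_{\lev k=i}\frac{\ell_k(u_i,\theta)}{\ell_k(1,\theta)}
\]
increases strictly from $0$ to $1$ on the interval $\{u_i:(u_i,\theta)\in\Pi_i\}$. Inverting it gives a homeomorphism
\[
\sigma_i:[0,1]\times\Pi_{i+1}\to\Pi_i,\qquad (v,\theta)\mapsto(u_i,\theta),
\]
which is analytic for $v>0$.

\emph{Step 2: a convex system.} Let $\psi_1,\dots,\psi_q$ be steps, to be chosen in step 3. Consider the equations
\begin{align}
t_i&=e^{u_i-1}\prod_kw_k^{\nu_{k,i}}\qquad(1\le i\le q),\label{sys}\\
w_k&=\psi_l(\ell_k)\Big(\chi(\ell_k-1)+\big(1-\chi(\ell_k-1)\big)\psi_l(y_{l-1})\Big)\qquad(l=\lev k),\notag
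\end{align}
where $\ell_k=\ell_k(u)$. The function $w_k$ is non-decreasing in $\ell_k$. It equals $\psi_l(\ell_k)\psi_l(y_{l-1})$ for $\ell_k\le1$, and it equals $1$ for $\ell_k\ge2$. The equation for $t_i$ involves only levels at most $i$. So $u\in\Pi$ determines $t_1,t_2,\dots,t_q\in[0,1]$ recursively. Conversely:

\smallskip
$(*)$ \emph{Let $t_{\le j}\in(0,1]^j$ and $\theta\in\Pi_{j+1}$. There is a unique $u=(u_{\le j},\theta)\in\Pi$ that solves the first $j$ equations \eqref{sys}. It is a $\cD$-function of $(t_{\le j},\theta)$, and for $i\le j$ we have $u_i=1$ if and only if $t_i=1$.}
\smallskip

Indeed, the numbers $y_0,\dots,y_{j-1}$ are now given. The logarithms of the right-hand sides form the gradient, with respect to $u_{\le j}$, of
\[
f=\tfrac12\sum_{i\le j}(u_i-1)^2+c\sum_{\lev k\le j}\phi_k(\ell_k(u)),\qquad \phi_k'=\log w_k .
\]
This function is defined on the open convex subset of $\R^j$ where $\ell_k>0$ for $\lev k\le j$. Its Hessian is at least the identity. Along a segment from a boundary point into the domain, its derivative tends to $-\infty$ at the boundary point. Hence $f-\sum_{i\le j}u_i\log t_i$ has exactly one critical point, namely its minimum. By the implicit function theorem this point is a $\cD$-function of the data. If $u_i\ge1$, then $t_i=e^{u_i-1}$ by (B), and if $u_i<1$, then $t_i<1$. This proves $(*)$.

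Now let $t_{<i}\in(0,1]^{i-1}$ and $p\in\Pi_i$ be given. Then $(*)$ determines $u=(u_{<i},p)$, and \eqref{sys} determines $t_i,\dots,t_q$. We say that $t$ has the \emph{$i$-th mixed coordinates} $(t_{<i},p)$, and we write $t_i=\Lambda_i(t_{<i},p)$. Applying $(*)$ with $j=i$ shows that
\begin{equation}\label{bij}
v\mapsto\Lambda_i(t_{<i},\sigma_i(v,\theta))\quad\text{is a bijection of }(0,1]\text{ that fixes }1 .
\end{equation}

\emph{Step 3: choice of the steps.} Let $Q_i=\Sigma_{i-1}\times[0,1]\times\Pi_{i+1}$, with coordinates $(y_{<i},v,\theta)$, and let $U_i=\{y_{i-1}>0,\ v>0\}\subseteq Q_i$. Through the $i$-th mixed coordinates, with $p=\sigma_i(v,\theta)$, every $G\in\cF_j$ becomes a function on $U_i$. Put $Q_1'=Q_1$. For $i\ge2$, let $Q_i'$ be the open subset of $Q_i$ where $\ell_k(p)<1$ for some $k$ of level $i$. We choose $\psi_1,\psi_2,\dots,\psi_q$, in this order, so that:

\smallskip
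$(**)$ \emph{For $j\ge i$, every $G\in\cF_j$ extends from $U_i\cap Q_i'$ to a function in $\cD(Q_i')$ that vanishes for $v=0$.}
\smallskip

Suppose that $\psi_1,\dots,\psi_{i-1}$ are fixed. Then $u$ is a fixed $\cD$-map on $U_i$. As $\psi_i,\dots,\psi_q$ range over all steps, the recursion \eqref{sys} keeps all $w_k$ and $y_m$ in a bounded subset of $\cD(U_i)$. Near a point of $U_i$ we have $w_k=1$, unless $\ell_k\le2$ at that point. So (A) and \eqref{cox}, with $a_m=e^{u_m-1}$, give $G=G'\prod_{\lev k=i}w_k$. Here $G'$ stays in a bounded subset of $\cD(U_i)$ that does not depend on $\psi_i,\dots,\psi_q$.

Let $k_0$ have level $i$. Where $\ell_{k_0}<1$, we have $w_{k_0}=\psi_i(\ell_{k_0})\psi_i(y_{i-1})$, and hence
\[
G=\psi_i(y_{i-1})\prod_{\lev k=i}\psi_i(\ell_k)\cdot G''.
\]
The factor $G''$ is defined on all of $U_i$ and again stays in such a bounded set. For $i=1$ this formula holds on all of $U_1$, since $\psi_1(y_0)=1$. Lemma \ref{damp} now gives $(**)$ for sufficiently flat $\psi_i$, whatever the later steps are.

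\emph{Step 4: a map of the cube.} Define $\gamma_j:\Pi_j\to\Pi_j$ by
\[
\gamma_j(p)=\mathbf 1+(p-\mathbf 1)\prod_{\lev k=j}\chi(4\ell_k(p)-1).
\]
It equals $p$ if all $\ell_k$ of level $j$ are at least $1/2$, and it equals $\mathbf 1$ if one of them is at most $1/4$. So $\gamma_j\circ\sigma_j$ is constant near $v=0$, and it is of class $\cD$ on all of $[0,1]\times\Pi_{j+1}$.

For $\theta\in\Pi_{j+1}$ define $B_j(\cdot,\theta):(0,1]^j\to(0,1]^j$, $v\mapsto t$, recursively by
\[
p=\sigma_j(v_j,\theta),\qquad t_{<j}=B_{j-1}(v_{<j},\gamma_j(p)),\qquad t_j=\Lambda_j(t_{<j},p).
\]
This map is bijective. Indeed, $t$ determines $v_j$ by \eqref{bij}, hence $p$, and then $v_{<j}$ by induction. Also $t_i=1$ if and only if $v_i=1$.

We claim that, for $G\in\cF_j$, the function $G\circ B_j$ extends to a $\cD$-function on $[0,1]^j\times\Pi_{j+1}$ that vanishes for $v_j=0$. We use induction on $j$. Put
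\[
\theta^j=\theta,\qquad p^m=\sigma_m(v_m,\theta^m),\qquad\theta^{m-1}=\gamma_m(p^m)\qquad(m=j,\dots,1).
\]
All $\theta^m$ are $\cD$-functions on $[0,1]^j\times\Pi_{j+1}$, and all $p^m$ are continuous there. Fix a point of this set. Let $i\in\{2,\dots,j\}$ be the largest index such that, at this point, $\ell_k(p^i)<1$ for some $k$ of level $i$. If there is none, let $i=1$.

Near the point we have $\theta^{m-1}=p^m$ for $i<m\le j$. By the uniqueness in $(*)$, $B_j(v,\theta)$ therefore consists of the first $j$ components of the point with $i$-th mixed coordinates $(t_{<i},p^i)$. Thus $G\circ B_j$ is the function in $(**)$, evaluated at $(y_{<i},v_i,\theta^i)$. For $m<i$, the function $y_m$ is evaluated at $B_m(v_{\le m},\theta^m)$. It is of class $\cD$ by the induction hypothesis, because $y_m\in\cF_m$. So $G\circ B_j$ is of class $\cD$ near the point. If $v_j=0$, then $i=j$ and the value is $0$. The claim is proved.

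\emph{Step 5: descent to $\Sigma$.} By the claim, $y\circ B_q$ and $F\circ B_q$, for $F\in\cF$, extend to $\cD$-maps on $[0,1]^q$. On $\{v_j=0\}$ we have $y_j=\dots=y_q=0$, while $y_{<j}$ is given by $B_{j-1}(v_{<j},\mathbf 1)$. So $y\circ B_q$ descends to a continuous map of the quotient $\Sigma$ into itself. It maps each open face bijectively onto itself, and hence it is a homeomorphism.

In particular, $F\circ B_q$ does not depend on $v_{j+1},\dots,v_q$ when $v_j=0$. Telescoping and dividing by coordinates, we get
\[
F\circ B_q=F(0)+\sum_{j=1}^qv_1\cdots v_j\,G_j(v_1,\dots,v_j),\qquad G_j\in\cD([0,1]^j).
\]
Finally substitute $v_i=\psi(x_i/x_{i-1})$, for $x\in\Sigma$ and $x_0=1$, with a step $\psi$. This substitution induces another face preserving homeomorphism of $\Sigma$. Apply lemma \ref{damp} to the $j$-th summand, with $U=\{x_j>0\}$ and $g_i=x_i/x_{i-1}$ for $i\le j$. For sufficiently flat $\psi$, all summands belong to $\cD(\Sigma)$. The composite of the two homeomorphisms is the required $\Omega$.
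\end{proof}

It remains to pass from simplices to the smooth structure of $M$.

\begin{proposition}[Smoothing of creases]\label{crease}
Let $g:|T|\to M$ be a $C^\infty$-triangulation that maps closed stars into $\cC$-charts. There is a homeomorphism $\omega:M\to|T|$ such that $\omega\circ g$ preserves each open simplex and:
\begin{enumerate}
\item the barycentric coordinates of $\omega$ belong to $\cD(M)$;
\item if $F$ is continuous on an open set $V\subseteq|T|$ and of class $\cD$ on the intersection of $V$ with each closed simplex, then $F\circ\omega\in\cD(\omega^{-1}(V))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $|T|$ with $M$ by $g$. The barycentric coordinate $b_v$ of a vertex $v$ is Lipschitz. It is smooth on closed simplices and positive exactly on the open star $U_v$. In a chart containing $\overline U_v$, choose $r_v\in\cD(U_v)$ with $0<r_v\le b_v$ and $|dr_v|\le1$; a sum of small cutoff functions will do. Let $\kappa\ge0$ be a mollifier of class $\cD$ supported in the unit ball, and put
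\[
\beta_v(x)=\int b_v(x+\ep_vr_v(x)z)\,\kappa(z)\,dz .
\]
For small $\ep_v>0$ we have $\beta_v\in\cD(U_v)$ and $b_v/2\le\beta_v\le2b_v$.

Let $\Psi_v$ be the primitive of a step. By lemma \ref{damp} we can choose it so that $\Psi_v((2q+2)\beta_v)$, extended by $0$, belongs to $\cD(M)$. Let $\omega$ have barycentric coordinates proportional to these functions. Then (1) holds, and $\omega$ maps each open simplex properly into itself.

We show that $\omega$ is an immersion on an open simplex $S$, provided that $\ep=\max_v\ep_v$, taken over the vertices of $S$, is small. Let $x\in S$ and $\xi\in T_xS$, and put $\xi_v=d(b_v|_S)(\xi)$. Then $\sum\xi_v=0$, and $|\xi|$ is comparable to $\max|\xi_v|$. With constants that do not depend on $\ep$ or on the steps,
\begin{equation}\label{grad}
d\beta_v(\xi)=\xi_v+O(\ep|\xi|)+O\Big(\sum_{w:\ b_w(x)\le C\ep b_v(x)}|\xi_w|\Big).
\end{equation}
To see this, note that up to $O(\ep|\xi|)$ the left side is an average of $db_v(x')(\xi)$, over points $x'$ of open $q$-simplices $S'$ with $|x'-x|\le\ep b_v(x)$. For large $C$, the vertices $w$ of $S$ with $b_w(x)>C\ep b_v(x)$ span a common face of $S$ and $S'$, and $v$ is one of them. Transfer the barycentric components of $x$ and $\xi$ from the remaining vertices to $v$. This gives a point of the common face at distance $O(\ep)$ from $x'$. It also gives a vector tangent to that face, which differs from $\xi$ by the error terms in \eqref{grad}. On the common face the restrictions of $b_v$ from $S$ and from $S'$ agree, and \eqref{grad} follows.

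Suppose that $d\omega(\xi)=0$. Then the functions $\Psi_v((2q+2)\beta_v)$ have the same logarithmic derivative along $\xi$. That is, $d\beta_v(\xi)=c\,m_v$ for all vertices $v$ of $S$, where $c$ does not depend on $v$ and $m_v=(\Psi_v/\Psi_v')((2q+2)\beta_v)$. By convexity $0<m_v=O(b_v)$. For the vertex with the largest $b_v$ we have $(2q+2)\beta_v\ge1$, so that $m_v\ge\frac12\int_0^1\chi_1>0$.

Treating the vertices in the order of increasing $b_v$, we obtain from \eqref{grad} that $\xi_v=O(|c|b_v+\ep|\xi|)$. Inserting this into \eqref{grad} gives
\[
\xi_v=c\,m_v+O(\ep|c|+\ep|\xi|).
\]
Summing over $v$ yields $c=O(\ep|\xi|)$. Hence $\xi=O(\ep|\xi|)$, and $\xi=0$ if $\ep$ is small.

This imposes finitely many conditions on each $\ep_v$. A proper local diffeomorphism of an open simplex is bijective, so $\omega$ is a homeomorphism.

For (2), work near a point of an open simplex $S$. As coordinates use $z'$, the barycentric coordinates of all but one vertex of $S$, and $z$, those of the vertices in the link of $S$. For a set $A$ of such vertices let $z_A$ be $z$ with the other entries replaced by $0$. By M\"obius inversion,
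\[
F(z',z)=\sum_A\ \sum_{A'\subseteq A}(-1)^{|A\setminus A'|}F(z',z_{A'}),
\]
where $A$ runs through the simplices of the link, including the empty one. Indeed, the inner sum vanishes as soon as one coordinate indexed by $A$ does. Each term is a $\cD$-function on part of a closed simplex, evaluated at barycentric coordinates. So (2) follows from (1).
\end{proof}

\section{Perturbation of polynomials}

In this section $M$ is a $\cC$-manifold of dimension $q$, and
\[
P(x)(z)=z^n+\sum_{j=1}^n(-1)^ja_j(x)z^{n-j}.
\]
The real and imaginary parts of the $a_j$ are assumed to be continuous and $\cC$-subanalytic. This includes the case $a_j\in\cC(M,\C)$.

\subsection{The roots on a monomial triangulation}\label{roots}
Order the roots $\la_1,\dots,\la_n$ lexicographically by their real and imaginary parts. These functions are $\cC$-subanalytic and locally bounded. Apply theorem \ref{tri} to $\operatorname{Re}\la_j$, $\operatorname{Im}\la_j$, and $|\la_i-\la_j|^2$.

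On an open simplex $S$, the functions $\la_j\circ\tau$ are then continuous, and any two of them are either identical or everywhere different. By \ref{obs}(1) they extend to continuous roots $\la_j^S$ of $P\circ\tau$ on $\overline S$. On an open face of $S$, the root $\la_j^S$ coincides with one of the $\la_i\circ\tau$, by connectedness. So its real and imaginary parts are prepared on each open face.

\begin{theorem}[Non-overlapping $\cC$-desingularization]\label{classC}
There is a homeomorphism $\tau:|T|\to M$ and, for each open $q$-simplex, a cover by monomial charts $\mu$ such that:
\begin{enumerate}
\item each $\tau\circ\mu$ extends to a $\cC$-map $\pi_\mu:[0,1]^q\to M$, and the roots of $P\circ\pi_\mu$ have a $\cC$-parameterization on $[0,1]^q$;
\item the images of the $\pi_\mu$ form a locally finite covering of $M$;
\item on $(0,1)^q$ the $\pi_\mu$ are injective and have pairwise disjoint images.
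\end{enumerate}
\end{theorem}

\begin{proof}
On each $q$-simplex choose a cover whose cones form a fan, and in which the roots in \ref{roots} and the coordinates of $\tau$ are monomials times units. These functions are bounded, and hence of class $\cC$ in each chart.
\end{proof}

\begin{theorem}[$\cD$-desingularization by a homeomorphism]\label{main}
Let $K\subseteq M$ be compact. There exist a neighborhood $W$ of $K$, a $C^\infty$-triangulation of $M$, and a homeomorphism $\vh:M\to M$, arbitrarily close to the identity, such that on $W'=\vh^{-1}(W)$:
\begin{enumerate}
\item $\vh$ is of class $\cD$;
\item for each closed $q$-simplex $\Delta$ that meets $W'$, there are $\la^\Delta_1,\dots,\la^\Delta_n\in\cD(M,\C)$ with
\[
P(\vh(x))(z)=\prod_{j=1}^n(z-\la_j^\Delta(x)),\qquad x\in\Delta;
\]
\item every continuous root of $P\circ\vh$ on an open subset of $W'$ is of class $\cD$.
\end{enumerate}
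In particular, if $P$ is hyperbolic, the increasingly ordered roots of $P\circ\vh$ belong to $\cD(W')$. If $M$ is compact, we may take $W=W'=M$.
\end{theorem}

\begin{proof}
Let $g$, $\tau$, and $T$ be as in \ref{roots}. Let $V$ be the interior of the union of the finitely many closed $q$-simplices that meet $\tau^{-1}(K)$, and put $W=\tau(V)$. On each of these simplices consider the real and imaginary parts of the $\la_j^S$, and the coordinates of $\tau$ in the charts of \ref{tri}(2). Transport them to the standard simplex, using all orderings of the vertices. This gives one finite set $\cF$. Let $\Omega$ be as in proposition \ref{core}.

Map $|T|$ to $\Sigma$ by ordering the barycentric coordinates decreasingly and dividing by the largest. On each closed $q$-simplex of the barycentric subdivision $T^b$, this is an analytic diffeomorphism onto $\Sigma$ that takes faces to faces. Since $\Omega$ preserves faces, it lifts to a homeomorphism $\tilde\Omega$ of $|T|$ that preserves each simplex of $T^b$. On the closed simplices of $T^b$ in $\overline V$, the maps $\tau\circ\tilde\Omega$ and $\la_j^S\circ\tilde\Omega$ are of class $\cD$.

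Let $\omega$ be given by proposition \ref{crease} for $T^b$, and put
\[
\vh=\tau\circ\tilde\Omega\circ\omega .
\]
It is close to the identity, because $\tau$ is close to $g$, the simplices are small, and $\tilde\Omega\circ\omega\circ g$ preserves them. Assertion (1) follows from \ref{crease}(2).

For (2), let $\Delta$ be a closed $q$-simplex of $T^b$ in $\overline S\cap\overline V$. Let $\varrho:|T|\to\Delta$ be the simplicial retraction that sends all other vertices of $T^b$ to one vertex of $\Delta$. By \ref{crease}(1), the functions $\la_j^S\circ\tilde\Omega\circ\varrho\circ\omega$ belong to $\cD(M,\C)$. They parameterize the roots of $P\circ\vh$ on $g(\Delta)$.

For (3), let $\la$ be a continuous root. Each point of $\Delta$ has arbitrarily small neighborhoods that meet the interior of $\Delta$ in a connected set. On such a set $\la\circ\omega^{-1}$ equals one of the $\la_j^S\circ\tilde\Omega$, because these are identical or everywhere different. By continuity, the equality persists on the boundary of $\Delta$. So \ref{crease}(2) applies to $\la\circ\omega^{-1}$.
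\end{proof}

\begin{corollary}[Real analytic families]\label{analytic}
Let $M$ and $P$ be real analytic. Then the conclusions (1) and (2) of theorem \ref{main}, and (3) for the same $\vh$, hold in every non-quasianalytic class $C^{(N)}$ or $C^N$ with $N$ logarithmically convex. In particular they hold in every Gevrey class of order $s>1$.
\end{corollary}

\begin{proof}
Define $N'$ by $N'_0=1$ and $N'_{k+1}/N'_k=\min(N_{k+1}/N_k,\,k+1)$. This sequence satisfies the conditions in \ref{classD}, and $C^\omega\subseteq C^{(N')}\subseteq C^{(N)}\subseteq C^N$. Take $\cD=C^{(N')}$.
\end{proof}

\begin{remark}[Bounded variation]
Theorem \ref{main} contains the regularity results \cite[7.11 and 8.4]{Ra}. Let $a_j\in\cC(M,\C)$, and let $S$ be the interior of a simplex $\Delta$ as in (2). On $\vh(S)$ the roots have constant multiplicities, so each root $\la$ is of class $\cC$ there. In local coordinates, the area formula and Cramer's rule give
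\[
\int_{\vh(S)}|\nabla\la|\le C\int_S|d\vh|^{q-1}\,|\nabla(\la\circ\vh)|<\infty .
\]
Moreover $\vh(\partial\Delta)$ has finite $(q-1)$-dimensional measure, since $\vh$ is Lipschitz.
\end{remark}

\section{Optimality}\label{secopt}

The family $z^2-(x_1+ix_2)$ has no continuous root near $0$, and a homeomorphism does not change that. So (2) in theorem \ref{main} cannot hold on open neighborhoods in place of simplices. We now show that the hypotheses on the two classes are necessary.

\begin{proposition}[Quasianalytic coverings need infinite fibers]\label{opt1}
Consider the hyperbolic family $P(x)(z)=z^2-(x_1^4+x_2^4)$. Let $\pi:X\to\R^2$ be a map of any class as in \ref{classCdef}, and let $L\subseteq X$ be a compact set such that $\pi(L)$ is a neighborhood of $0$. Suppose that each point of $L\cap\pi^{-1}(0)$ lies in a smooth closed simplex of full dimension on which $P\circ\pi$ has a $C^\infty$ root. Then $\pi^{-1}(0)$ is infinite.
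\end{proposition}

\begin{proof}
Suppose that it is finite. Choose coordinates $s$ centered at a point of $L\cap\pi^{-1}(0)$. By the \L ojasiewicz inequality, $|\pi(s)|\ge|s|^m$ near $0$ for some $m$. In the factorial ring $\C[[s]]$ write the Taylor series of the components as $\hat\pi_1=da$ and $\hat\pi_2=db$, with $a,b$ coprime. By hypothesis $a^4+b^4$ is a square. Its four linear factors are pairwise coprime, and units are squares. So each of the four factors is a square.

Fermat's descent shows that $a$ or $b$ is a unit. Indeed, suppose that two coprime non-units have four pairwise non-proportional linear combinations that are squares, and choose such a pair with $\min(\operatorname{ord}a,\operatorname{ord}b)$ least. After a linear change, the squares are $a=a_1^2$, $b=b_1^2$, $a-b$, and $a-c^2b$, with $c^2\ne0,1$. Then $a_1\pm b_1$ and $a_1\pm cb_1$ are pairwise coprime, and hence they are squares. So $(a_1,b_1)$ is such a pair of smaller order, a contradiction.

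Say $\hat\pi_2=e\hat\pi_1$, where the series $e$ is necessarily real. Then
\[
\pi_2-e(0)\pi_1=O(|s||\pi_1|)+O(|s|^{m+1})=o(|\pi|).
\]
So small neighborhoods of the point are mapped into arbitrarily narrow double cones around a line. The rest of $L$ has a compact image that misses $0$. Finitely many narrow cones cannot cover a neighborhood of $0$.
\end{proof}

\begin{proposition}[The coefficients must be quasianalytic]\label{opt2}
Every non-quasianalytic Denjoy--Carleman class contains a function $h:\R\to\R$ with the following property. Let $X$ be a one-dimensional manifold, $\pi:X\to\R$ a $C^{1,\alpha}$-map with $\alpha>0$, and $L\subseteq X$ a compact set with $\pi(L)\supseteq[0,1]$. Then there is a point of $L$ at which no root of $z^2-h\circ\pi$ has a one-sided derivative.
\end{proposition}

\begin{proof}
Let $x_j=1/\log j$ for $j\ge3$. Put $h=\sum_j\ep_j(x-x_j)\zeta_j(x)$, where the $\zeta_j$ are cutoff functions of Beurling type with disjoint supports, equal to $1$ near $x_j$. If the $\ep_j>0$ decrease fast enough, then $h$ is in the class, and each $x_j$ is a simple zero.

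Choose $p_j\in L$ with $\pi(p_j)=x_j$. If a root has a one-sided derivative at $p_j$, then $(h\circ\pi)'(p_j)=0$, and so $\pi'(p_j)=0$. Suppose this holds for all $j$. Two of the points $p_3,\dots,p_J$ are at distance $O(1/J)$, so their images are at distance $O(J^{-1-\alpha})$. But these images are at least a constant times $1/(J\log^2J)$ apart. This is a contradiction for large $J$.
\end{proof}

\begin{corollary}
Let $\cC\subseteq\cD$ be Denjoy--Carleman classes with logarithmically convex weight sequences that contain the analytic functions and are closed under derivation. Let $\cD$ be of Beurling type. The conclusion of theorem \ref{main} holds for all $\cC$-families of polynomials if and only if $\cC$ is quasianalytic and $\cD$ is not. \qed
\end{corollary}

\section{Applications to matrices and subanalytic functions}\label{secappl}

\begin{theorem}[Strict $\cD$-triangulations]\label{suban}
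Let finitely many continuous $\cC$-subanalytic functions $f_i$ and finitely many $\cC$-subanalytic sets $X_j$ be given on a $\cC$-manifold $M$. Then the homeomorphism and the triangulation in theorem \ref{main} can be chosen so that each $f_i\circ\vh$ belongs to $\cD(W')$ and each $\vh^{-1}(X_j)$ is a union of open simplices.
\end{theorem}

\begin{proof}
In \ref{roots}, add the $f_i$ and the indicator functions of the $X_j$. A prepared indicator function is constant. In the proof of theorem \ref{main}, add the $f_i\circ\tau$ to $\cF$.
\end{proof}

In particular, compact subanalytic sets of any dimension have triangulations that are, on closed simplices, of any prescribed non-quasianalytic Denjoy--Carleman class.

\begin{corollary}[Perturbation of matrices]
Let $A$ be a $\cC$-family of complex $n\times n$ matrices on $M$.
\begin{enumerate}
\item Theorem \ref{main} applies to the eigenvalues of $A$. The homeomorphism can be chosen so that, in addition, the ordered singular values of $A\circ\vh$ and the matrix $(A^*A)^{1/2}\circ\vh$ are of class $\cD$ on $W'$. If $A$ is Hermitian, so are the ordered eigenvalues of $A\circ\vh$.
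\item In theorem \ref{classC} one can arrange that for each $\mu$ there is a unitary matrix $U_\mu$ of class $\cC$ on $[0,1]^q$ such that $U_\mu^*(A\circ\pi_\mu)U_\mu$ is upper triangular. It is diagonal if $A$ is normal.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply theorem \ref{suban}. The singular values and the entries of $(A^*A)^{1/2}$ are continuous semialgebraic functions of $A$. For (2), choose a unitary Schur basis as a semialgebraic function of the matrix. Its entries give bounded $\cC$-subanalytic functions on $M$, which we add in \ref{roots}.
\end{proof}

Part (1) has no analogue for eigenvectors. Every line in $\R^2$ is a limit of eigenlines of $\left(\begin{smallmatrix}x_1&x_2\\x_2&-x_1\end{smallmatrix}\right)$ as $x\to0$. So no homeomorphism makes the eigenlines continuous on finitely many closed simplices that cover a neighborhood of $0$.

\end{document}
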